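\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm}
\usepackage[margin=31mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\DEF}[1]{\emph{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}

\begin{document}

\title{\bf Nonrepetitive Colouring and Pathwidth:\\ Almost Linear, but Not Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is coloured \emph{nonrepetitively} if the colours along a path never spell the same word twice in succession. Dujmovi\'c, Joret, Kozik and Wood showed that $\Oh(\theta^2)$ colours suffice for graphs with pathwidth $\theta$, and left open whether $\Oh(\theta)$ colours suffice. We prove that $\Oh(\theta\log\theta)$ colours suffice. We then answer their question in the negative: some graphs with pathwidth $\theta$ need $\Omega(\theta\,\alpha(\theta))$ colours, where $\alpha$ is the inverse Ackermann function. The upper bound uses a hierarchical code that no walk can cross without reading it. The lower bound uses a recursive construction that forces every colouring to waste colours.
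\end{abstract}

\section{Introduction}

Let $\phi$ be a vertex colouring of a graph\footnote{Graphs are finite and simple. We write $[a,b]:=\{a,a+1,\dots,b\}$, and call such a set an \DEF{interval}. An \DEF{$N$-colouring} uses at most $N$ colours. Logarithms are to base 2.} $G$. A sequence of vertices $v_1,\dots,v_{2m}$ is \DEF{repetitively coloured} if $\phi(v_j)=\phi(v_{m+j})$ for each $j\in[1,m]$. If this holds for no path of $G$, then $\phi$ is \DEF{nonrepetitive}. The least number of colours in such a colouring is the \DEF{nonrepetitive chromatic number} $\pi(G)$. Paths on two vertices show that nonrepetitive colourings are proper.

The subject began with the theorem of Thue~\cite{Thue} that some infinite sequence on three symbols is \DEF{square-free}, meaning that it has no two identical adjacent blocks. Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} carried the notion over to graphs. It is now known that $\pi$ is bounded for graphs of bounded degree~\cite{AGHR,DJKW}, for graphs of bounded treewidth~\cite{BV,KP}, and for planar graphs~\cite{DEJWW}. Rosenfeld~\cite{Rosenfeld} recently extended Thue's theorem to arbitrary lists of size three. See Wood~\cite{Wood} for a survey.

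This paper concerns the growth of $\pi$ with pathwidth\footnote{A \DEF{path decomposition} of $G$ is a sequence $B_1,\dots,B_n$ of subsets of $V(G)$, called \DEF{bags}, such that every edge has both ends in a common bag, and $\{p:v\in B_p\}$ is a nonempty interval for every vertex $v$. Its \DEF{width} is $\max_p|B_p|-1$, and the least possible width is the \DEF{pathwidth} of $G$. A graph is an \DEF{interval graph} if it has a path decomposition whose bags are cliques.}. Dujmovi\'c, Joret, Kozik and Wood~\cite{DJKW} proved that every graph $G$ with pathwidth $\theta$ satisfies
\begin{equation}
\label{eq:old}
\pi(G)\leq 2\theta^2+6\theta+1\enspace,
\end{equation}
and raised the question of whether $\pi(G)\in\Oh(\theta)$. To our knowledge, \eqref{eq:old} has remained the best upper bound. The lower bound recorded in~\cite[Table~1]{Wood} is $\theta+1$, which comes from the complete graph. We show that the maximum of $\pi(G)$ is $\theta^{1+o(1)}$, and that it is not $\Oh(\theta)$. The exact order of magnitude remains open.

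\subsection{Upper Bound}

Our first result lowers the exponent in \eqref{eq:old} from $2$ to $1+o(1)$.

\begin{theorem}
\label{thm:upper}
There is a constant $C$ such that every graph $G$ with pathwidth $\theta\geq2$ satisfies
$$\pi(G)\leq C\,\theta\log\theta\enspace.$$
\end{theorem}

The proof of \eqref{eq:old} cuts a path decomposition at a sequence of disjoint bags, colours these bags with $\Oh(\theta)$ private colours, and recurses between them. A path then reveals each cut that it crosses, but each of the $\theta$ levels of the recursion needs its own palette. We also cut the decomposition into a hierarchy of pieces. As in~\cite{DJKW}, and earlier in the work of K\"undgen and Pelsmajer~\cite{KP}, the pieces at one level are labelled using a square-free sequence. The difference is that we do not recolour whole bags. Instead, the label of a piece is stored in the labels of its subpieces, one bit in each. A walk that crosses a piece using only vertices from lower levels therefore still reads its label. The device of storing each level of a hierarchy in the level below comes from the self-simulating automata of G\'acs~\cite{Gacs} and the tilings of Durand, Romashchenko and Shen~\cite{DRS}.

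The proof gives a stronger type of colouring, introduced by Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW}. A \DEF{lazy walk} is a sequence of vertices in which consecutive terms are equal or adjacent. A colouring is \DEF{strongly nonrepetitive} if every repetitively coloured lazy walk $v_1,\dots,v_{2m}$ has $v_j=v_{m+j}$ for some $j\in[1,m]$. Let $\pi^*(G)$ be the least number of colours in such a colouring, so that $\pi(G)\leq\pi^*(G)$. We prove Theorem~\ref{thm:upper} for $\pi^*$.

It is shown in~\cite{DEJWW} that $\pi^*(H\boxtimes P\boxtimes K_\ell)\leq4\ell\,\pi^*(H)$ for every graph $H$ and path $P$, where $\boxtimes$ denotes the strong product. Also, Bienstock, Robertson, Seymour and Thomas~\cite{BRST} proved that graphs excluding an $h$-vertex forest as a minor have pathwidth at most $h-2$. This gives the following.

\begin{corollary}
If $H$ has pathwidth $\theta\geq2$ and $P$ is a path, then $\pi(H\boxtimes P\boxtimes K_\ell)\in\Oh(\ell\,\theta\log\theta)$. If some $h$-vertex forest is not a minor of $G$, then $\pi(G)\in\Oh(h\log h)$.
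\end{corollary}

\subsection{Lower Bound}

Short repetitions can be avoided cheaply: $3\theta+1$ colours suffice to exclude repetitively coloured paths on two and four vertices~\cite{DJKW}. Our second result shows that no linear number of colours excludes all repetitions.

Write $f^{(k)}$ for the $k$-fold iterate of a function $f$. The Ackermann hierarchy is defined by $A_1(x):=2x$ and $A_{k+1}(x):=A_k^{(x)}(1)$. Thus $A_2(x)=2^x$, and $A_k(x)$ is nondecreasing in both $k$ and $x$. Let $\alpha(\theta)$ be the least $k\geq1$ with $A_k(k)\geq\theta$. This function tends to infinity.

\begin{theorem}
\label{thm:lower}
For every integer $\theta\geq1$ there is an interval graph $G$ with pathwidth $\theta$ and at most $\theta(\theta+1)$ vertices, such that
$$\pi(G)\geq\tfrac{1}{125}\,\theta\,\alpha(\theta)\enspace.$$
\end{theorem}

The closest earlier result is due to G\k{a}gol, Joret, Kozik and Micek~\cite{GJKM}, who showed that the list version of $\pi$ is unbounded for pathwidth 2. Like theirs, our repetitive paths take every second vertex from a set that offers many colours. Their argument relies on the lists to provide these colours. Here the colouring is free to withhold them, and we show that doing so has a cost that accumulates through a recursion. The inverse Ackermann function arises from a double induction, as it does in the work of Hart and Sharir~\cite{HS} on Davenport--Schinzel sequences.

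The only external result used in the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower} is Thue's theorem.

\section{An Algorithm}
\label{sec:algorithm}

Here we construct the hierarchy on which the colouring in Section~\ref{sec:upper} is based. Fix the constants
$$L:=32\qquad\text{and}\qquad c:=4L^4\enspace.$$
Let $B_1,\dots,B_n$ be a path decomposition of a graph $G$ with width $\theta$. By appending empty bags, we may assume that $n\geq L^3$. For each vertex $v$, let $I(v):=\{p:v\in B_p\}$.

The algorithm maintains a partition of $[1,n]$ into intervals, starting from the partition into singletons. An interval that belongs to the partition at some stage is a \DEF{cell}. A \DEF{run} is a sequence of consecutive cells of the current partition. We also regard a run as an interval, namely the union of its cells. To \DEF{merge} a run at time $t$ is to replace its cells by their union $X$. We then say that $X$ is \DEF{born} at time $t$, that the merged cells are the \DEF{children} of $X$, and that these children have \DEF{rank} $t$. The algorithm also gives a rank to each vertex of $G$.

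To \DEF{group} a sequence of at least $L$ items is to cut it into consecutive blocks, called groups, each with exactly $L$ items, except that the last group has between $L$ and $2L-1$ items.

Let $T_0:=1$ and $T_s:=2T_{s-1}+3$. Algorithm~\ref{alg} describes a recursive procedure $\Sweep(s,R,F,t)$, which operates during the times $[t+1,t+T_s]$. We call $s$ the \DEF{order} of the call. A call is \DEF{valid} if:
\begin{enumerate}[(V1)]
\item $R$ is a run with at least $L^3$ cells;
\item $F$ is a set of unranked vertices, and for each $v\in F$, the interval $I(v)$ is contained in $R$ and contains a cell of $R$; and
\item each cell of $R$ is contained in $I(v)$ for fewer than $2^s$ vertices $v\in F$.
\end{enumerate}

\begin{algorithm}[ht]
\caption{$\Sweep(s,R,F,t)$}
\label{alg}
\smallskip
If $s=0$, then merge $R$ at time $t+1$ and return. Otherwise let $t_1:=t+1$, let $t_2:=t_1+T_{s-1}+1$, let $t_3:=t_2+T_{s-1}+1=t+T_s$, and proceed as follows.
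\begin{enumerate}
\item At time $t_1$, group the cells of $R$ and merge each group. Give rank $t_1$ to each $v\in F$ such that $I(v)$ contains none of the new cells.

\item For a run $P$ of the cells born in Step~1, let $F[P]$ be the set of vertices $v\in F$ that were not ranked in Step~1 and have $I(v)\subseteq P$. Say $P$ is \DEF{light} if each of its cells is contained in $I(v)$ for fewer than $2^{s-1}$ vertices $v\in F[P]$.

Divide the cells born in Step~1 into runs called \DEF{parts}, from left to right. Each of the first $L^2$ cells is a part by itself. Every later part is the longest light run that starts at the first unused cell, or is that cell alone if there is no such run.

Call $\Sweep(s-1,P,F[P],t_1)$, in parallel, for all parts $P$ with at least $L^3$ cells.

\item At time $t_2$, group the parts, and for each group merge all the current cells within it. Give rank $t_2$ to each unranked $v\in F$ such that $I(v)$ contains none of the new cells.

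\item Let $R'$ consist of all but the first $L$ of the cells born in Step~3. Let $F'$ be the set of unranked vertices $v\in F$ with $I(v)\subseteq R'$. If $R'$ has at least $L^3$ cells, then call $\Sweep(s-1,R',F',t_2)$.

\item At time $t_3$, merge all the current cells within $R$. Give rank $t_3$ to each unranked vertex in $F$.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:valid}
In a valid call $\Sweep(s,R,F,t)$, every recursive call is valid and every merge involves at least $L$ cells. The call ranks every vertex in $F$, and turns $R$ into a single cell born at time $t+T_s$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $F=\varnothing$ by (V2) and (V3), and the lemma holds.

Let $s\geq1$. Step~1 creates at least $L^2$ cells. So there are at least $L^2$ parts, and Step~3 creates at least $L$ cells. The first $L$ of these survive until Step~5. Hence each merge in Steps~1, 3 and~5 involves at least $L$ cells. The recursive calls satisfy (V1) by definition, and satisfy (V2) by the choice of the vertices ranked in Steps~1 and~3. A part with more than one cell is light, so the calls in Step~2 satisfy (V3).

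It remains to verify (V3) in Step~4. Let $X$ be a cell of $R'$. Then $X$ contains two consecutive parts $P$ and $P'$, neither of which is among the first $L^2$ parts. By the choice of $P$, the run $P\cup P'$ is not light. So some cell $Y\subseteq P\cup P'$ born in Step~1 is contained in $I(v)$ for at least $2^{s-1}$ vertices $v\in F[P\cup P']$. Each cell born in Step~3 contains at least three parts, so all these vertices are ranked by the end of Step~3, and none is in $F'$. Now apply (V3) for the present call to a child of $Y$. It shows that fewer than $2^s-2^{s-1}=2^{s-1}$ vertices $v\in F'$ have $X\subseteq I(v)$.

The last sentence of the lemma holds by Step~5.
\end{proof}

Let $s_0:=\ceil{\log(\theta+2)}$, and run $\Sweep(s_0,[1,n],V(G),0)$. This call is valid since each bag has fewer than $2^{s_0}$ vertices. The resulting cells form a tree whose root is $[1,n]$ and whose leaves are the singletons. Every cell other than the root has a rank, and ranks strictly increase towards the root. In particular, cells of equal rank are disjoint.

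The timetable of the algorithm depends only on $s_0$. Indeed, the times of a call of order $s\geq1$ consist of $t_1,t_2,t_3$ and two blocks of $T_{s-1}$ times, and these blocks are reserved for recursive calls whether or not any are made. So for each $t\in[1,T_{s_0}]$, the timetable specifies an order $s(t)$ and a starting time that are shared by all the calls that merge cells at time $t$. These calls act on disjoint runs. By induction on $s_0$,
\begin{equation}
\label{eq:sum}
\sum_{t=1}^{T_{s_0}}2^{s(t)}=(3s_0+1)\,2^{s_0}\enspace.
\end{equation}

\begin{lemma}
\label{lem:properties}
The cells and ranks have the following properties.
\begin{enumerate}[\upshape(a)]
\item There is a function $\nu$ such that every cell born at time $t$, other than the root, has rank $t+1$ or $\nu(t)$.
\item If a vertex $v$ has rank $t$, then $I(v)$ is covered by at most $c$ cells of rank $t$.
\item Each cell of rank $t$ meets $I(v)$ for at most $6\cdot2^{s(t)}$ vertices $v$ of rank $t$.
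\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cell born in Step~1 has rank $t_1+1$ if it is passed to a recursive call, and has rank $t_2$ otherwise. Likewise, a cell born in Step~3 has rank $t_2+1$ or $t_3$. The last cell born in a recursive call is merged by the parent call at the next time. Since the timetable is fixed, this defines $\nu$.

(b) Say $v$ is ranked in Step~1, 3 or~5 of a call with run $R$. Then $I(v)\subseteq R$, and this step gives rank $t$ to all the current cells within $R$. In Steps~1 and~3, the interval $I(v)$ contains no new cell, and so meets at most two new cells. Each of these has fewer than $2L\cdot L^3$ children, since every part consists of fewer than $L^3$ current cells at the end of Step~2. In Step~5, at most $L+L^3$ cells are merged. Both counts are at most $c$.

(c) Let $X$ be a cell of rank $t$, and consider the call that merges it, with order $s=s(t)$, run $R$ and vertex set $F$. Every vertex of rank $t$ whose interval meets $X$ is ranked by this call, so we may assume that $s\geq1$. By (V2), if $v\in F$ and $I(v)$ meets one of the initial cells of $R$, then $I(v)$ contains that cell or one of its two neighbours. So by (V3), each point lies in $I(v)$ for at most $3\cdot2^s$ vertices $v\in F$.

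Now let $v\in F$ have rank $t$. We show that $I(v)$ is not a proper subset of $X$. In Step~1 this follows from (V2). In Step~3, either $X$ was born in Step~1, or $X$ is the outcome of a recursive call. In the first case, recall that $I(v)$ contains a cell born in Step~1. In the second case, every vertex in $F$ whose interval lies within $X$ has already been ranked. The same argument applies to Step~5, with the cells born in Step~3. Hence, if $I(v)$ meets $X$, then it contains the first or last point of $X$. This proves (c).
\end{proof}

\section{Upper Bound Proof}
\label{sec:upper}

We keep the notation of Section~\ref{sec:algorithm}. Let $X^t_1,X^t_2,\dots$ be the cells of rank $t$, from left to right. These cells need not cover $[1,n]$, but the children of any one cell born at time $t$ are consecutive in this list.

For a vertex $v$ of rank $t$, let $J(v)$ be the union of the cells of rank $t$ that meet $I(v)$. By Lemma~\ref{lem:properties}(b), $J(v)$ is an interval that contains $I(v)$ and consists of at most $c$ such cells. If $v$ and $w$ are equal or adjacent, then $J(v)\cap J(w)\neq\varnothing$. Since two cells that meet are nested, and ranks increase towards the root, the following hold for every vertex $v$ of rank at most $t$:
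\begin{enumerate}[(J1)]
\item $J(v)$ meets at most $c$ cells of rank $t$.
\item If $J(v)$ meets a cell $X$ of rank $t$, then either $v$ has rank $t$ and $X\subseteq J(v)$, or $X$ is not a singleton and the rank of $v$ is at most the time at which $X$ was born.
\end{enumerate}

Let $q:=2c+1$. Let $\tau_1,\tau_2,\dots$ be a square-free sequence on three symbols~\cite{Thue}. The \DEF{label} $\lambda(X)$ of a cell $X=X^t_i$ records:
\begin{itemize}
\item the residue of $i$ modulo $q$, and the pair $(\tau_i,\tau_{i+1})$;
\item whether $X$ is the first child of its parent, and whether it is the last; and
\item one further bit, called the \DEF{message bit} of $X$.
\end{itemize}
There are $72q$ possible labels. The message bits are chosen from the root downwards. Since $2\cdot72q\leq2^L$, we may fix an injective encoding of pairs (label, bit) by binary words of length $L$. The children of the root have message bit 0. Suppose that $X$ is a labelled cell born at time $t$. Let $\varepsilon(X):=1$ if $X$ has rank $t+1$, and $\varepsilon(X):=0$ otherwise. The message bits of the first $L$ children of $X$ spell the encoding of $(\lambda(X),\varepsilon(X))$, and any other children have message bit 0. By Lemma~\ref{lem:properties}(a):
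\begin{equation}
\label{eq:decode}
\parbox{0.85\textwidth}{\emph{The rank and label of a cell, other than the root or a singleton, are determined by its time of birth and the sequence of labels of its children.}}
\end{equation}

Give each vertex $v$ of rank $t$ a number $\iota(v)\in[1,6\cdot2^{s(t)}]$, so that distinct vertices with the same rank and the same interval $J(v)$ get distinct numbers. This is possible by Lemma~\ref{lem:properties}(c). If $v$ has rank $t$ and $J(v)=X^t_a\cup\dots\cup X^t_b$, then colour $v$ by
$$\phi(v):=\big(t,\ \iota(v),\ (\lambda(X^t_a),\dots,\lambda(X^t_b))\big)\enspace.$$
The number of possibilities for the last entry is bounded by an absolute constant. So by \eqref{eq:sum}, the colouring $\phi$ uses $\Oh(\theta\log\theta)$ colours.

For a lazy walk $W=(v_1,\dots,v_m)$ and an interval $S\subseteq[1,m]$, the set $\bigcup_{j\in S}J(v_j)$ is an interval. Hence
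$$C_t(W,S):=\Big\{i:\ X^t_i\subseteq\bigcup_{j\in S}J(v_j)\Big\}$$
is a possibly empty interval. The next lemma says that two walks with the same colours move in parallel.

\begin{lemma}
\label{lem:parallel}
Let $W=(v_1,\dots,v_m)$ and $W'=(v'_1,\dots,v'_m)$ be lazy walks with $\phi(v_j)=\phi(v'_j)$ for each $j$. Let $t\in[1,T_{s_0}]$, and assume that every $v_j$ has rank at most $t$. Then there is an integer $\sigma$ such that, for every interval $S\subseteq[1,m]$,
$$C_t(W',S)=C_t(W,S)+\sigma\enspace,$$
and $\lambda(X^t_{i+\sigma})=\lambda(X^t_i)$ for each $i\in C_t(W,S)$.
\end{lemma}

\begin{proof}
We use strong induction on $t$. Write $C(S):=C_t(W,S)$ and $C'(S):=C_t(W',S)$. Since colours determine ranks, the hypotheses are symmetric in $W$ and $W'$.

\begin{claim}
\label{cl:minimal}
If $S$ is a minimal interval with $i\in C(S)$, then $J(v_j)$ meets $X^t_i$ for each $j\in S$, and $|C(S)|<q$.
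\end{claim}

\begin{proof}
Suppose that $J(v_j)$ misses $X^t_i$ for some $j\in S$. Say it lies to the left of $X^t_i$. Choose $k\in S$ such that $J(v_k)$ contains the last point of $X^t_i$. The intervals of the subwalk between $v_j$ and $v_k$ cover $X^t_i$, and they still do so when the end $v_j$ is removed. This contradicts the minimality of $S$, and proves the first assertion. By (J1), every element of $C(S)$ now differs from $i$ by less than $c$.
\end{proof}

\begin{claim}
\label{cl:labels}
For every interval $S$, we have $\{\lambda(X^t_i):i\in C(S)\}=\{\lambda(X^t_i):i\in C'(S)\}$.
\end{claim}

\begin{proof}
Let $i\in C(S)$ and $X:=X^t_i$. By symmetry, it suffices to find $i'\in C'(S)$ with $\lambda(X^t_{i'})=\lambda(X)$. We may assume that $S$ is minimal with $i\in C(S)$. By Claim~\ref{cl:minimal}, $J(v_j)$ meets $X$ for each $j\in S$.

If $v_j$ has rank $t$ for some $j\in S$, then $\lambda(X)$ is listed in the colour $\phi(v_j)=\phi(v'_j)$. So $J(v'_j)$ contains a cell of rank $t$ with this label, as required.

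Otherwise, by (J2), $X$ was born at some time $u<t$, and $v_j$ has rank at most $u$ for each $j\in S$. Let $X^u_a,\dots,X^u_b$ be the children of $X$. Then $[a,b]\subseteq C_u(W,S)$. Apply the induction hypothesis to the two subwalks indexed by $S$. We obtain an integer $\delta$ such that $[a+\delta,b+\delta]\subseteq C_u(W',S)$, and the cells $X^u_{a+\delta},\dots,X^u_{b+\delta}$ have the same sequence of labels as the children of $X$. Labels identify first and last children, so these cells are exactly the children of some cell $X'$. This cell was born at time $u<T_{s_0}$, so it is not the root. By \eqref{eq:decode}, $X'$ has rank $t$ and label $\lambda(X)$. Since its children are covered by $\bigcup_{j\in S}J(v'_j)$, so is $X'$.
\end{proof}

Call an interval $S$ \DEF{short} if $1\leq|C(S)|<q$. By Claim~\ref{cl:labels}, the intervals $C(S)$ and $C'(S)$ always have the same set of residues modulo $q$. So $S$ is short if and only if $1\leq|C'(S)|<q$. Moreover, if $S$ is short, then $C'(S)=C(S)+\sigma(S)$ for a unique multiple $\sigma(S)$ of $q$. For $i\in C(S)$, the only element of $C'(S)$ that is congruent to $i$ is $i+\sigma(S)$. This has two consequences. First, $\lambda(X^t_{i+\sigma(S)})=\lambda(X^t_i)$ by Claim~\ref{cl:labels}. Second, $\sigma(S_1)=\sigma(S_2)$ whenever $S_1\subseteq S_2$ and both are short.

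We now show that $\sigma(S)$ is the same for all short $S$. If $C([1,m])=\varnothing$, then $C'([1,m])=\varnothing$ and the lemma is trivial. Otherwise, let $d$ be maximal with $C([d,m])\neq\varnothing$. For $j\in[1,d]$, let $e(j)$ be minimal with $C([j,e(j)])\neq\varnothing$. By (J1), extending an interval $S$ by one index adds at most $c$ elements to $C(S)$. Hence $|C([j,e(j)])|\leq c$, and $|C([j,e(j+1)])|\leq2c<q$ for $j<d$. Thus $[j,e(j+1)]$ is short, and it contains the short intervals $[j,e(j)]$ and $[j+1,e(j+1)]$. It follows that the numbers $\sigma([j,e(j)])$ have a common value $\sigma$. Every short interval $S$ with first element $j$ contains $[j,e(j)]$, so $\sigma(S)=\sigma$.

Finally, let $S$ be arbitrary and let $i\in C(S)$. By Claim~\ref{cl:minimal}, $i\in C(S_0)$ for some short $S_0\subseteq S$. So $i+\sigma\in C'(S)$ and $\lambda(X^t_{i+\sigma})=\lambda(X^t_i)$. The same argument for $W'$ shows that $i'-\sigma\in C(S)$ for each $i'\in C'(S)$.
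\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that $\phi$ is strongly nonrepetitive. Let $v_1,\dots,v_{2m}$ be a repetitively coloured lazy walk, with first half $W$ and second half $W'$. Choose $j\in[1,m]$ so that the rank $t$ of $v_j$ is maximal. Let $\sigma$ be given by Lemma~\ref{lem:parallel}.

If $\sigma=0$, then $C_t(W,\{j\})=C_t(W',\{j\})$. Since $v_j$ and $v_{m+j}$ have rank $t$, this says that $J(v_j)=J(v_{m+j})$. Also $\iota(v_j)=\iota(v_{m+j})$. Hence $v_j=v_{m+j}$, as required.

Suppose that $\sigma\neq0$. The unions of the intervals $J(v)$ along $W$ and along $W'$ have a common point $p\in J(v_m)\cap J(v_{m+1})$. What follows is symmetric in $W$ and $W'$, so assume that $\sigma>0$. The interval $[a,b]:=C_t(W,[1,m])$ is nonempty, and $C_t(W',[1,m])=[a+\sigma,b+\sigma]$. Consider an index $i$ with $b<i<a+\sigma$. If $X^t_i$ were to the left of $p$, then it would lie between $X^t_b$ and $p$, giving $i\in[a,b]$. Similarly, $X^t_i$ is not to the right of $p$. So $p\in X^t_i$, and there is at most one such index. Thus $a+\sigma\leq b+2$.

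Since $\lambda(X^t_i)=\lambda(X^t_{i+\sigma})$ for each $i\in[a,b]$, we have $\tau_i=\tau_{i+\sigma}$ for each $i\in[a,b+1]$. In particular this holds for each $i\in[a,a+\sigma-1]$, which is impossible in a square-free sequence.
\end{proof}

The constant $C$ obtained in this way is very large, since we have favoured a simple colouring over an economical one.

\section{Lower Bound Proof}

This section is independent of the previous two. A \DEF{frame} is a nonempty sequence $\F=(B_1,\dots,B_n)$ of finite sets, called bags, such that the bags containing any given element are consecutive. Its \DEF{length} is $n$, its \DEF{thickness} is $\max_p|B_p|$, and its vertex set is $V(\F):=\bigcup_pB_p$.

A \DEF{filling} of $\F$ is a graph whose vertex set is partitioned into $V(\F)$ and possibly empty sets $H_1,\dots,H_n$, such that each $B_p$ is a clique, and each vertex in $H_p$ is adjacent to each vertex in $B_p$. Any other edges may be present. We call $H_p$ the \DEF{hole} at $B_p$. The frame $\F$ is \DEF{$(d,N)$-wasteful} if, for every nonrepetitive $N$-colouring $\phi$ of every filling of $\F$, some hole $H$ satisfies
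$$|\phi(V(\F))\setminus\phi(H)|\geq d\enspace.$$
For example, a single bag of size $w$ is $(w,N)$-wasteful for every $N$. Our aim is to make $d$ much larger than the thickness.

Let $\F=(B_1,\dots,B_n)$ and $\F_1,\dots,\F_n$ be frames with pairwise disjoint vertex sets. To \DEF{substitute} $\F_p$ into $B_p$ is to replace $B_p$ by the sequence of bags $B_p\cup B$, where $B$ runs through the bags of $\F_p$. Suppose that this is done for each $p$. Every filling of the resulting frame is also a filling of $\F$, in which the hole at $B_p$ consists of $V(\F_p)$ and the holes at the bags that replaced $B_p$. This hole induces a filling of $\F_p$.

Let $\F^1:=\F$, and obtain $\F^{a+1}$ by substituting a new copy of $\F^a$ into each bag of $\F$. If $\F$ has length $n$ and thickness at most $w$, then $\F^a$ has length $n^a$ and thickness at most $aw$. Substituting a new copy of $\F^a$ into each bag of $\F^a$ gives a copy of $\F^{2a}$.

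The next lemma finds a bag that contains prescribed colours, while keeping almost all of the waste.

\begin{lemma}
\label{lem:descent}
Let $\F$ be a $(d,N)$-wasteful frame, where $d\geq0$, and let $\phi$ be a nonrepetitive $N$-colouring of a filling of $\F^a$. Let $Q_1,\dots,Q_m$ be sets of colours, where $m\geq0$. Then there is a bag $B$ of $\F^a$ with hole $H$, a set $D\subseteq\phi(V(\F^a))\setminus\phi(H)$, and a set $M\subseteq[1,m]$, such that:
\begin{enumerate}[\upshape(a)]
\item $|D|\geq(a-m)d$;
\item there are distinct vertices $v'_e\in B$, for $e\in M$, with $\phi(v'_e)\in Q_e$; and
\item $D\cap Q_e=\varnothing$ for each $e\in[1,m]\setminus M$.
\end{enumerate}
In particular, $\F^a$ is $(ad,N)$-wasteful.
\end{lemma}

\begin{proof}
Start with $D=M=\varnothing$ and with the whole filling as the current graph. We perform $a$ rounds. In each round, view the current graph as a filling of its outermost copy of $\F$. Since $\F$ is wasteful, there is a set $D_0$ of at least $d$ colours that appear on this copy, but not in one of its holes $H_0$.

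If $D_0$ meets $Q_e$ for some $e\in[1,m]\setminus M$, then choose one such $e$, and choose a vertex $v'_e$ of this copy of $\F$ with $\phi(v'_e)\in Q_e$. Add $e$ to $M$, and pass to the subgraph induced by the hole at a bag containing $v'_e$. Otherwise, add $D_0$ to $D$, and pass to the subgraph induced by $H_0$.

After $a$ rounds we reach the hole $H$ at a bag $B$ of $\F^a$. The bag $B$ is the union of the $a$ chosen bags. The vertices $v'_e$ come from distinct copies of $\F$, so (b) holds. Property (c) holds by construction. Once a colour is added to $D$, it is absent from the current graph. So the sets added to $D$ are pairwise disjoint and avoid $\phi(H)$. At most $m$ rounds enlarge $M$, which gives (a). The final assertion is the case $m=0$.
\end{proof}

The main construction places many frames $\F^a$ side by side, where $a$ increases so quickly that it exceeds the total length of all the preceding frames. Lemma~\ref{lem:descent} then lets one frame imitate a path through its predecessors, unless extra colours are wasted.

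\begin{lemma}
\label{lem:waste}
For all integers $r\geq0$, $x\geq100+20r$ and $w\geq A_{2r+2}(x)$, there is a frame with length at most $A_{2r+2}(x)$ and thickness at most $w$ that is $\big((1+\frac r5)w,\,xw\big)$-wasteful.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, take a single bag of size $w$. Assume that the lemma holds for $r$, and write $A:=A_{2r+2}$ and $\rho:=1+\frac r5$. Let $x\geq120+20r$ and $w\geq A_{2r+4}(x)$, and let $N:=xw$. Note that $x\geq100\rho$. We construct a $((\rho+\frac15)w,N)$-wasteful frame.

Let $T:=x^2+1$ and $m_1:=x$. For $j\in[1,T]$, define
$$a_j:=xm_j\enspace,\qquad x_j:=3xa_j\enspace,\qquad m_{j+1}:=m_j+4A(x_j)^{a_j}\enspace.$$

\begin{claim}
\label{cl:growth}
$(x\,m_{T+1})^2\leq A_{2r+4}(x)$.
\end{claim}

\begin{proof}
Recall that $A(y)\geq2^y$ for all $y$. Since $m_j\geq x\geq100$, we have $x_j\leq3m_j^3\leq A(m_j)$. So $z:=A^{(2)}(m_j)$ is at least each of $m_j$, $a_j$ and $A(x_j)$. Thus
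$$m_{j+1}\leq z+4z^z\leq2^{2^z}\leq A^{(4)}(m_j)\enspace.$$
Using $x\leq A^{(x)}(1)$, it follows that
$$(x\,m_{T+1})^2\leq m_{T+1}^4\leq A(m_{T+1})\leq A^{(4T+1)}(x)\leq A^{(4T+1+x)}(1)=A_{2r+3}(4x^2+x+5)\enspace.$$
Finally, $4x^2+x+5\leq2^{x-1}\leq A_{2r+4}(x-1)$, and $A_{2r+3}(A_{2r+4}(x-1))=A_{2r+4}(x)$.
\end{proof}

Let $g:=\ceil{w/x}$ and $h:=\floor{(w-g)/2}$. For $j\in[1,T]$, let $w_j:=\floor{h/a_j}$. We have $h\geq\frac w2-\frac{w}{2x}-1$. By Claim~\ref{cl:growth}, $w\geq(x\,m_{T+1})^2$, so $a_j+1\leq\frac{w}{2x}$. Hence
\begin{equation}
\label{eq:half}
h\ \geq\ a_jw_j\ \geq\ h-a_j\ \geq\ \big(\tfrac12-\tfrac1x\big)w\ \geq\ 0.49\,w\enspace.
\end{equation}
This gives $x_jw_j\geq N$ and $w_j\geq w/(3a_j)\geq m_{T+1}\geq A(x_j)$. By induction, applied with $x_j$ and $w_j$, there is a $(\rho w_j,N)$-wasteful frame $\F_j$ with length at most $A(x_j)$ and thickness at most $w_j$. The frame $\F_j^{a_j}$ has length at most $A(x_j)^{a_j}$ and thickness at most $h$.

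Construct a frame $\GG$ in four steps.
\begin{enumerate}
\item Take disjoint frames $\SF_1,\dots,\SF_T$, where $\SF_j$ is a copy of $\F_j^{a_j}$, and concatenate them in this order. Enlarge each bag to size exactly $h$, using new vertices that lie in no other bag. Call the resulting bags \DEF{main}. Those coming from $\SF_j$ have \DEF{type} $j$.

\item Between each main bag $B$ and the next main bag $B'$, insert a bag called a \DEF{link}, with the same type as $B'$. If $|B\cap B'|\geq\floor{h/2}$, then the link is $B\cap B'$. Otherwise, it is the union of a subset of $B$ and a subset of $B'$, each of which has size $\floor{h/2}$ and contains $B\cap B'$. Let $(U_1,\dots,U_n)$ be the resulting frame. Its thickness is $h$, and $|U_p\cap U_{p+1}|\geq\floor{h/2}$ for each $p<n$. At most $2A(x_j)^{a_j}$ of its bags have type $j$.

\item For each $j\in[1,T]$, take a set $Y_j$ of $g$ new vertices, and replace each bag $U_p$ of type $j$ by $U_p\cup Y_j$.

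\item Substitute a new copy of $\F_j^{a_j}$ into each bag $U_p\cup Y_j$.
\end{enumerate}
The thickness of $\GG$ is at most $2h+g\leq w$. Its length is at most $\sum_j2A(x_j)^{2a_j}\leq m_{T+1}^2\leq A_{2r+4}(x)$.

Let $\phi$ be a nonrepetitive $N$-colouring of a filling of $\GG$. We must find a hole that misses at least $(\rho+\frac15)w$ colours of $\phi(V(\GG))$. For $p\in[1,n]$, let $Z_p$ consist of the vertices of the frame substituted at position $p$ in Step~4, together with the holes at the corresponding bags of $\GG$. If $U_p$ has type $j$, then $U_p\cup Y_j$ is a clique, and each of its vertices is adjacent to each vertex in $Z_p$.

Each $Y_j$ is a clique and $Tg>N$. So there are indices $i<j$ and vertices $y\in Y_i$ and $y'\in Y_j$ with $\phi(y)=\phi(y')$. Let $U_k$ be the last bag of type $i$. Let $U_\ell$ be the first bag of type $j$, which is a link. Define the sequence of vertex sets
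$$(V_1,\dots,V_m):=\big(U_k\cap U_{k+1},\ Z_{k+1},\ U_{k+1}\cap U_{k+2},\ Z_{k+2},\ \dots,\ Z_{\ell-1},\ U_{\ell-1}\cap U_\ell\big)\enspace.$$
The bags $U_1,\dots,U_{\ell-1}$ have type less than $j$, so
$$m=2(\ell-k)-1\leq\sum_{j'<j}4A(x_{j'})^{a_{j'}}\leq m_j\enspace.$$

Let $G'$ be the subgraph induced by $V(\SF_j)$ together with the sets $Z_p$ for which $U_p$ is a main bag of type $j$. Then $G'$ is a filling of a copy of $\F_j^{2a_j}$. The vertices of this copy are in $V(\GG)$, and its holes are holes of our filling of $\GG$. The vertex $y'$ is adjacent to every vertex of $G'$. No bag of type less than $j$ meets $V(\SF_j)$, so $G'$ is disjoint from $V_1\cup\dots\cup V_m$. Neither $y$ nor $y'$ lies in $G'$ or in any $V_e$.

Apply Lemma~\ref{lem:descent} to $G'$ with $Q_e:=\phi(V_e)$ for $e\in[1,m]$. We obtain $B$, $H$, $D$, $M$, and vertices $v'_e\in B$ for $e\in M$. By \eqref{eq:half} and since $x\geq100\rho$,
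\begin{equation}
\label{eq:D}
|D|\geq(2a_j-m_j)\rho w_j\geq\big(2-\tfrac1x\big)\big(\tfrac12-\tfrac1x\big)\rho w\geq\big(1-\tfrac3x\big)\rho w\geq(\rho-0.03)w\enspace.
\end{equation}
Let $\overline{M}:=[1,m]\setminus M$.

\medskip
\textbf{Case 1.} Some $e\in\overline{M}$ is even: Then $V_e=Z_p$ for some $p$, and $D\cap\phi(Z_p)=\varnothing$. Say $U_p$ has type $j'$. The set $Z_p$ induces a filling of a copy of $\F_{j'}^{a_{j'}}$. By Lemma~\ref{lem:descent} and \eqref{eq:half}, some hole $H'\subseteq Z_p$ misses at least $a_{j'}\rho w_{j'}\geq0.49w$ of the colours on this copy. None of these colours is in $D$, and $H'$ also misses every colour in $D$. By \eqref{eq:D}, $H'$ misses at least $(\rho+0.46)w$ colours of $\phi(V(\GG))$, as required.

\medskip
\textbf{Case 2.} Some odd $e\in\overline{M}$ has $|Q_e\cap\phi(H)|<m$: The set $V_e$ is a clique of at least $\floor{h/2}$ vertices of $\GG$. So by \eqref{eq:half},
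$$|Q_e\setminus\phi(H)|\geq\floor{h/2}-m_j\geq\tfrac12(h-a_j)\geq0.245\,w\enspace.$$
Since $D\cap Q_e=\varnothing$, it follows from \eqref{eq:D} that $H$ misses at least $(\rho+0.215)w$ colours of $\phi(V(\GG))$, as required.

\medskip
\textbf{Case 3.} Every $e\in\overline{M}$ is odd and has $|Q_e\cap\phi(H)|\geq m$: We show that this case does not occur. Greedily choose vertices $v'_e\in H$, for $e\in\overline{M}$, with pairwise distinct colours $\phi(v'_e)\in Q_e$. Since $B$ is a clique whose vertices are adjacent to all of $H$, the vertices $v'_1,\dots,v'_m$ have pairwise distinct colours. For each $e\in[1,m]$, choose $v_e\in V_e$ with $\phi(v_e)=\phi(v'_e)$. Then
$$y,\ v_1,\ \dots,\ v_m,\ y',\ v'_1,\ \dots,\ v'_m$$
is a repetitively coloured sequence of distinct vertices. We check that it is a path. The vertices $y$ and $v_1$ lie in the clique $U_k\cup Y_i$, while $v_m$ and $y'$ lie in the clique $U_\ell\cup Y_j$. For $e<m$, one of $v_e$ and $v_{e+1}$ lies in some $Z_p$, and the other lies in $U_p$. The vertex $y'$ is adjacent to $v'_1\in V(G')$. Finally, one of $v'_e$ and $v'_{e+1}$ has an even index and so lies in $B$, and the other lies in $B\cup H$. This contradicts the assumption that $\phi$ is nonrepetitive.
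\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha:=\alpha(\theta)$. If $\alpha\leq100$, then take $G:=K_{\theta+1}$. Otherwise, let $r:=\floor{(\alpha-101)/20}$ and $x:=100+20r$. Then $\alpha-20\leq x<\alpha$, so
$$A_{2r+2}(x)\leq A_x(x)<\theta\enspace.$$
Let $\F$ be the frame given by Lemma~\ref{lem:waste} with $w:=\theta+1$. It has at most $\theta$ bags, and is $(\frac{x}{100}w,xw)$-wasteful. Let $G$ be the interval graph on $V(\F)$ in which two vertices are adjacent when they share a bag. Then $G$ is a filling of $\F$ with empty holes. So every nonrepetitive $xw$-colouring of $G$ uses at least $\frac{x}{100}w$ colours. Hence
$$\pi(G)\geq\frac{x}{100}\,w\geq\frac{\alpha-20}{100}\,\theta\geq\frac{\alpha\,\theta}{125}\enspace.$$
If necessary, add new vertices to one bag until it is a clique of size $\theta+1$. This does not decrease $\pi$. The resulting interval graph has pathwidth $\theta$ and at most $\theta(\theta+1)$ vertices.
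\end{proof}

\section{Open problems}

Several questions remain:

\begin{itemize}
\item Where between $\theta\,\alpha(\theta)$ and $\theta\log\theta$ does the maximum of $\pi$ for pathwidth $\theta$ lie? The logarithm in Theorem~\ref{thm:upper} comes from \eqref{eq:sum}, where each order of the recursion has its own $\Theta(\theta)$ colours. Theorem~\ref{thm:lower} shows that these palettes cannot all be identified, but it may be possible to identify most of them.

\item Does Theorem~\ref{thm:upper} hold with a constant small enough to improve on \eqref{eq:old} for moderate values of $\theta$?

\item The proof of Theorem~\ref{thm:lower} finds a word repeated twice. Is there an integer $k$ such that every graph with pathwidth $\theta$ has an $\Oh(\theta)$-colouring in which no path spells a word $k$ times in succession?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGHR}
\textsc{Noga Alon, Jaros{\l}aw Grytczuk, Mariusz Ha{\l}uszczak, and Oliver Riordan}.
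Nonrepetitive colorings of graphs.
\emph{Random Structures Algorithms}, 21(3-4):336--346, 2002.

\bibitem{BV}
\textsc{J\'anos Bar\'at and P\'eter P. Varj\'u}.
On square-free vertex colorings of graphs.
\emph{Studia Sci. Math. Hungar.}, 44(3):411--422, 2007.

\bibitem{BRST}
\textsc{Dan Bienstock, Neil Robertson, Paul Seymour, and Robin Thomas}.
Quickly excluding a forest.
\emph{J. Combin. Theory Ser. B}, 52(2):274--283, 1991.

\bibitem{DEJWW}
\textsc{Vida Dujmovi\'c, Louis Esperet, Gwena\"el Joret, Bartosz Walczak, and David R. Wood}.
Planar graphs have bounded nonrepetitive chromatic number.
\emph{Adv. Comb.}, 2020:5, 2020. arXiv:1904.05269.

\bibitem{DJKW}
\textsc{Vida Dujmovi\'c, Gwena\"el Joret, Jakub Kozik, and David R. Wood}.
Nonrepetitive colouring via entropy compression.
\emph{Combinatorica}, 36(6):661--686, 2016. arXiv:1112.5524.

\bibitem{DRS}
\textsc{Bruno Durand, Andrei Romashchenko, and Alexander Shen}.
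Fixed-point tile sets and their applications.
\emph{J. Comput. System Sci.}, 78(3):731--764, 2012.

\bibitem{Gacs}
\textsc{Peter G\'acs}.
Reliable computation with cellular automata.
\emph{J. Comput. System Sci.}, 32(1):15--78, 1986.

\bibitem{GJKM}
\textsc{Adam G\k{a}gol, Gwena\"el Joret, Jakub Kozik, and Piotr Micek}.
Pathwidth and nonrepetitive list coloring.
\emph{Electron. J. Combin.}, 23(4):P4.40, 2016. arXiv:1601.01886.

\bibitem{HS}
\textsc{Sergiu Hart and Micha Sharir}.
Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes.
\emph{Combinatorica}, 6(2):151--177, 1986.

\bibitem{KP}
\textsc{Andr\'e K\"undgen and Michael J. Pelsmajer}.
Nonrepetitive colorings of graphs of bounded tree-width.
\emph{Discrete Math.}, 308(19):4473--4478, 2008.

\bibitem{Rosenfeld}
\textsc{Matthieu Rosenfeld}.
Avoiding squares over words with lists of size three.
2026. arXiv:2611.26768.

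\bibitem{Thue}
\textsc{Axel Thue}.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania}, 7:1--22, 1906.

\bibitem{Wood}
\textsc{David R. Wood}.
Nonrepetitive graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS24, 2021. arXiv:2009.02001.

\end{thebibliography}

\end{document}
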